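\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\pa{\partial}
\def\De{\Delta}
\def\Om{\Omega}
\def\Th{\Theta}
\def\La{\Lambda}
\def\la{\lambda}
\def\ka{\kappa}
\def\si{\sigma}
\def\ep{\varepsilon}
\def\ph{\varphi}
\def\vth{\vartheta}
\def\les{\lessapprox}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}
\title{Non-uniqueness for the conserved Penrose-Fife model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the conserved Penrose-Fife system in a three-dimensional ball with a quadratic latent heat function $\la$. Solutions of finite entropy are unique if $\la''\le0$. We prove that uniqueness fails whenever $\la''>0$, for every smooth potential and without external sources. A H\"older continuous order parameter and a smooth temperature which vanishes at a single point give rise to a continuum of solutions. All of them are bounded, are smooth for positive times, conserve mass and energy, and satisfy the entropy balance with equality.
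\end{abstract}
\maketitle

\section{Introduction and the Model}

This paper concerns the conserved Penrose-Fife system
\begin{equation}\label{PF}
\begin{split}
\pa_t\psi=\De\mu,\quad \mu=-\De\psi+\Phi'(\psi)-\la'(\psi)\vth,&\quad t>0,\ x\in\Om,\\
\pa_t(\la(\psi)-\theta)=\De\vth,\quad \vth=1/\theta,&\quad t>0,\ x\in\Om,\\
\pa_\nu\psi=\pa_\nu\mu=\pa_\nu\vth=0,&\quad t>0,\ x\in\pa\Om,\\
\psi(0)=\psi_0,\ \theta(0)=\theta_0,&\quad x\in\Om,
\end{split}
\end{equation}
in a ball $\Om\subset\R^3$ centered at the origin. The unknowns are the order parameter $\psi$ and the absolute temperature $\theta$. The potential $\Phi$ is smooth and $\la$ is a polynomial of degree at most two.

The system goes back to \textsc{Penrose \& Fife} \cite{PF} and \textsc{Alt \& Pawlow} \cite{AP}. It consists of the conservation laws for $\psi$ and for the internal energy $e=\theta-\la(\psi)$. The fluxes are chosen so that the negative entropy
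$$E=\int_\Om\Big(\frac12|\nabla\psi|^2+\Phi(\psi)-\log\theta\Big)dx$$
obeys the second law in the form
\begin{equation}\label{ent}
E(t)+\int_0^tD\,ds=E(0),\qquad D:=|\nabla\mu|_2^2+|\nabla\vth|_2^2 .
\end{equation}
The natural initial states are thus those of finite energy and entropy. The sign of $\la''$ has a physical meaning. For $\la''>0$ the effective potential $\Phi-\la/\theta$ loses convexity on cooling, which is how phase separation arises in the regular solution model.

\textsc{Pr\"uss \& Wilke} \cite{PW} proved local well-posedness of \eqref{PF} for regular data with $\theta_0>0$. They obtained global existence and, for analytic $\Phi$, convergence to a steady state under the hypothesis that $\theta$ and $1/\theta$ remain bounded. For affine $\la$, \textsc{Schimperna, Segatti \& Zelik} \cite{SSZ} showed that every initial state of finite energy and entropy has exactly one solution. They also verified that hypothesis for positive times if $\theta_0\in L_{3+\ep}(\Om)$. Their solutions are defined in the dual of $H^1(\Om)$, following \textsc{Damlamian \& Kenmochi} \cite{DK}. For other heat flux laws see \textsc{Gilardi \& Marson} \cite{GM}, and for weak-strong uniqueness in a related system see \textsc{Brunk \& Fritz} \cite{BF}. To our knowledge it was not known whether well-posedness in the natural class extends to $\la''>0$.

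We show that it does not. \emph{Bounded solutions of \eqref{PF} which satisfy \eqref{ent} are always determined by their initial values if and only if $\la''\le0$.} For $\la''>0$ we construct one initial state, with $\psi_0\in C^{1/2}\cap H^1$ and $\theta_0$ a multiple of $|x|^4$ near the origin, from which a continuum of such solutions emanates (Theorem \ref{main}). They are classical for $t>0$. The result covers the double well potential and the logarithmic potential.

The mechanism is as follows. The function $\psi_0$ is a sum of wave packets on concentric shells. A decaying packet absorbs heat and cools the ball inside its shell for a short time. During this time a small perturbation at the center is unstable and grows by a large factor. It then decays, but its interaction with the temperature leaves a perturbation of longer wavelength, which the next shell amplifies. In this way information travels from arbitrarily small scales to a fixed scale in finite time. Non-uniqueness through an instability at the initial time is known in fluid mechanics, see \textsc{Jia \& \v Sver\'ak} \cite{JS} and \textsc{Albritton, Bru\'e \& Colombo} \cite{ABC}. The use of lacunary data with a transfer from high to low frequencies is inspired by \textsc{Coiculescu \& Palasek} \cite{CP}. We also use the time integration of \textsc{Duvaut} \cite{Du} from the theory of the Stefan problem.

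Section 2 defines the solution class and treats the case $\la''\le0$. In Section 3 we compute the transfer between two scales for a linear model. Section 4 introduces the data and regular approximations. In Section 5 we show that these follow the model, and Section 6 contains the main theorem. Three technical proofs are placed in the Appendix.

\section{Energy Solutions}

We write $|\cdot|_q$ for the norm in $L_q$, $H^s=H^s_2$, $\jb x=(1+|x|^2)^{1/2}$, and $G=(-\De)^{-1}$ for the Newton potential in $\R^3$. An \emph{energy solution} on $[0,T]$ is a pair of bounded functions $(\psi,\theta)$ with $\theta>0$ a.e.,
$$\psi\in C([0,T];H^1(\Om)),\qquad \mu,\vth\in L_2(0,T;H^1(\Om)),$$
which satisfies \eqref{PF} in $H^1(\Om)^*$ and \eqref{ent} for all $t$, with $E(0)<\infty$. In particular $\int_\Om\psi$ and $\int_\Om e$ are conserved.

\begin{thm}\label{uniq}
Two energy solutions with the same initial value coincide if $\la''\le0$, or if both functions $\vth_1,\vth_2$ are bounded.
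\end{thm}
\begin{proof}
The differences $h=\psi_1-\psi_2$ and $d=e_1-e_2$ have mean zero. Test their equations with $(-\De_N)^{-1}h$ and $(-\De_N)^{-1}d$, where $\De_N$ is the Neumann Laplacian, and denote the corresponding dual norm by $\|\cdot\|_*$. Since $\la''$ is constant and $(\theta_1-\theta_2)(\vth_1-\vth_2)\le0$, we get
$$\frac12\frac d{dt}\big(\|h\|_*^2+\|d\|_*^2\big)+|\nabla h|_2^2\le C|h|_2^2+\frac{\la''}2\int_\Om(\vth_1+\vth_2)h^2dx .$$
Now use $|h|_2^2\le\|h\|_*|\nabla h|_2$ and Gronwall's lemma.
\end{proof}

From now on let $c:=\la''>0$, and let $\psi_*$ be the minimum point of $\la$. The functions $c(\psi-\psi_*)$ and $\vth/c$, evaluated at $(t/c^4,x/c)$, solve a system of the same form with $\la(s)=s^2/2$. The solutions to be constructed stay as close to $\psi_*$ as we wish. So we may subtract an affine function from $\Phi$, cut it off, and assume
\begin{itemize}
\item[\textbf{(H)}] $\la(s)=s^2/2$, $\Phi\in C_c^\infty(\R)$ and $\Phi'(0)=0$.
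\end{itemize}
We put $\rho=\psi^2/2$. We shall use the following consequence of \cite[Theorems 3.2 and 4.2]{PW}. Smooth data which are constant near $\pa\Om$ and have positive temperature give rise to a unique maximal strong solution. It depends continuously on the data, and it can be continued as long as $\theta$ and $\vth$ remain bounded. By parabolic regularity it is smooth, and it is radial if the data are. Differentiation of $D$ yields
\begin{equation}\label{second}
\frac12D'+Q=\int_\Om(\vth-\Phi''(\psi))(\pa_t\psi)^2dx,\qquad Q:=|\nabla\pa_t\psi|_2^2+|\pa_t\vth/\vth|_2^2 .
\end{equation}
Note also that $|\pa_t\psi|_2^2\le(DQ)^{1/2}$, since $\pa_t\psi=\De\mu$.

\section{The Linear Problem}

Let $N$ be a large number and set
$$\Th=e^{\sqrt N},\quad \La=\Th^{1/100},\quad B=e^{-N/8},\quad a_*=\Th^{5/2}B^3,\quad T_1=\Th^4,$$
and $g(t)=e^{\min\{t,N\}/4}$. Constants $C$ do not depend on $N$. We write $X\les Y$ if $X\le e^{CN^{2/3}}Y$. Thus $\Th^C\les1$ and $a_*g\les B$.

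Let $t_0\in\{0,1\}$, and let $P$ be Lipschitz on $[t_0,T_1]$ with derivative $p$. We consider the conditions
\begin{itemize}
\item[\textbf{(P1)}] $0\le p\le1+1/N$, and $p\le2\Th^{-2}$ on $[2N,T_1]$. Moreover $0\le P(t_0)\le2$, $P(t)\le N+1+\Th^{-2}t$ and $P(2N)-P(N)\le2\log N$.
\item[\textbf{(P2)}] $P(N)\ge N-2\log N$, and $p\ge\Th^{-2}/2$ on $[2,3N]$.
\end{itemize}
Assume (P1). The evolution operator $S(t,s)$ of $\pa_tu+\De^2u+p(t)\De u=0$ in $\R^3$ has the symbol $\exp\big((P(t)-P(s))|\xi|^2-\tau|\xi|^4\big)$, where $\tau=t-s$. Put $\nu=(P(t)-P(s))/\sqrt\tau$. By scaling, the kernel satisfies
\begin{equation}\label{ker}
|\pa_x^\alpha S(t,s;x)|\le C(1+\nu)^Ce^{\nu^2/4}\,\tau^{-(3+|\alpha|)/4}\jb{x/\tau^{1/4}}^{-8},\qquad|\alpha|\le6 .
\end{equation}
From (P1) and $\nu^2\le\int_s^tp^2$ we obtain
\begin{equation}\label{nu}
\begin{split}
&e^{\nu^2/4}\le N^Cg(t)/g(s),\qquad \nu\le\sqrt{N/2}+2\ \text{ if }s=t_0,\ t\ge2N,\\
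&\nu\le2\ \text{ if }\tau\le1\text{ or }t\ge T_1/2 .
\end{split}
\end{equation}
For $b\in[0,2]$ define $\ph_b$ by $\hat\ph_b(\xi)=|\xi|^2e^{b|\xi|^2-|\xi|^4}$. Then $1/C\le\ph_b(0)\le C$. We consider $u(t)=S(t,t_0)u_0$ with
\begin{equation}\label{u0}
u_0=a\ph_b+z,\qquad \La^{-2}\le a/a_*\le\La^2,\qquad |z|\le\Th^{-1/2}a_*\jb x^{-4}.
\end{equation}
Let $\tilde u=\omega(t)u$, where $0\le\omega\le1$ is smooth, supported in $[2,3N]$, equal to $1$ on $[3,2N]$, and $|\omega'|\le2$. By \eqref{ker} and \eqref{nu},
\begin{equation}\label{u}
\begin{split}
&\jb x^4|u|\le\Th^Ca_*g(t),\qquad \jb x^4(|\tilde u|+|\pa_t\tilde u|)\le N^Ce^{N/4}a,\\
&\jb x^4|u-\tilde u|\les B^2,\qquad \jb x^4|u|\les B^3\ \text{ for }t\ge T_1/2 .
\end{split}
\end{equation}
The heat exchanged by $\tilde u$ will change $\vth$ by $-G\pa_t(\tilde u^2/2)$. The next theorem says that the resulting cubic term reproduces the profile on the scale $\Th$.

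\begin{thm}\label{lin}
Assume (P1), (P2) and \eqref{u0}, and let $F=\tilde u\,G\pa_t(\tilde u^2/2)$. For large $N$ there are $b'\in[0,2]$ and $a'$ with $N^{-C}\le a'a_*^2/a^3\le N^C$ such that
$$\Big|u(T_1)+\int_{t_0}^{T_1}\De S(T_1,s)F(s)\,ds-a'\ph_{b'}(x/\Th)\Big|\le\Th^{-3/4}a_*\jb{x/\Th}^{-4}.$$
\end{thm}
\begin{proof}
By \eqref{ker} and \eqref{nu} we have $|u(T_1)|\le C\Th^{-3}a\jb{x/\Th}^{-4}$, and by \eqref{u} we have $|F|\le N^Ce^{3N/4}a^3\jb x^{-5}$. Let $b'=P(T_1)/\Th^2$. For $s\le3N$ the kernel of $\De S(T_1,s)$ is $-\Th^{-5}\tilde\ph(x/\Th)$, where $\tilde\ph-\ph_{b'}$ is of size $N\Th^{-2}$ in every Schwartz seminorm. Splitting the integral at $|y|=\Th\jb X/2$, we find
$$\int|\ph_{b'}(X-y/\Th)-\ph_{b'}(X)|\jb y^{-5}dy\le C\Th^{-1}\jb X^{-4}.$$
Since $\Th^{-5}e^{3N/4}=a_*^{-2}$ and $N^C\La^6\Th^{-1}\ll\Th^{-3/4}$, the asserted inequality holds with $a'=-\Th^{-5}\iint F$. The upper bound for $a'$ follows as well.

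It remains to prove $-\iint F\ge N^{-C}e^{3N/4}a^3$. The expression is trilinear in $u_0$, so dropping $z$ changes it by at most $N^C\La^2\Th^{-1/2}e^{3N/4}a^3$. We may therefore take $z=0$. Integrate by parts in time and use $G\pa_tu=(\De+p)u$. Terms containing $\omega'$ are $\les B^6$ by \eqref{nu}, whereas $e^{3N/4}a^3\ge B^3$. Up to such terms,
$$-\iint F=\frac12\iint\omega^3u^2(\De+p)u=\frac{a^3}{2(2\pi)^6}\iint\omega^3\Big(p-\frac{s_2}3\Big)Y\prod_{i=1}^3\hat\ph_b(\xi_i)\,d\xi_1d\xi_2\,dt .$$
Here $\xi_1+\xi_2+\xi_3=0$, $s_l=\sum_i|\xi_i|^l$ and $Y=\exp\big((P(t)-P(t_0))s_2-(t-t_0)s_4\big)$. Now
$$\Big(p-\frac{s_2}3\Big)Y=\frac{\pa_tY}{s_2}+\frac Y{3s_2}\sum_{i<l}\big(|\xi_i|^2-|\xi_l|^2\big)^2 .$$
As $1/s_2$ is locally integrable in $\R^6$, the first summand gives another term with $\omega'$, again $\les B^6$. The second summand is nonnegative. Restrict it to $t\in[N-1,N]$ and to those frequencies with $\big||\xi_i|^2-\frac12\big|\le1/N$ and $|\xi_1|^2-|\xi_2|^2\ge1/N$. These nearly equilateral triangles form a set of measure at least $N^{-C}$, and there $Y\ge N^{-C}e^{3N/4}$ by (P1) and (P2). This proves the lower bound.
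\end{proof}

\section{Approximate Solutions}

Let $L_j=\Th^{-j}$ and $R_j=L_j^{1/2}$. Fix $0\le\gamma\in C_c^\infty((1,2))$ with $\int\gamma(r)^2r\,dr=1$. Our initial state is
\begin{equation}\label{data}
\psi_0=\sum_{j\ge j_0}\pi_j,\qquad \pi_j(x)=2\sqrt N\,R_j\,\gamma(|x|/R_j)\cos(|x|/L_j),
\end{equation}
with $j_0$ large, together with a smooth radial $\theta_0$ which equals $|x|^4$ near $0$, is positive elsewhere and is constant near $\pa\Om$. Then $\psi_0\in C^{1/2}$, the function $|x||\nabla\psi_0|$ is bounded, and $\log\theta_0\in L_1$.

For large $J$ we consider the strong solution with the data
\begin{equation}\label{dataJ}
\psi(0)=\sum_{j=j_0}^J\pi_j+a\chi_0(x/R_J)\ph_0(x/L_J),\qquad\theta(0)=\theta_0+R_J^4 .
\end{equation}
Here $0\le a\le\La^2a_*$ is a parameter, and $\chi_0$ is a radial cutoff function supported in the unit ball and equal to $1$ for $|x|\le1/2$. Set $\ell(t)=(t+L_J^4)^{1/4}$ and $t^-=\max\{0,t-\ell(t)^4/2\}$.

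For $j<J$, \emph{stage $j$} is the time interval $[L_j^4,L_{j-1}^4]$, and stage $J$ is $[0,L_{J-1}^4]$. The stages are thus passed in decreasing order. The \emph{variables of stage $j$} are the functions $\psi$, $\theta$, $L_j^2\mu$, $L_j^2\vth$ evaluated at $(L_j^4t,L_jx)$, and we keep their names. In these variables the stage is the interval $[t_0,T_1]$, with $t_0=0$ if $j=J$ and $t_0=1$ otherwise. The packet $\pi_j$ has wave number $1$ and lies at a distance between $k$ and $2k$ from the origin, where
$$k=R_j/L_j=L_j^{-1/2}.$$
We put $X_j=\psi(t_0,0)/a_*$, and we say that $(A_j)$ holds if for some $a\in\R$, $b\in[0,2]$
\begin{equation}\tag{$A_j$}
|\psi(t_0)-a\ph_b|\le\Th^{-1/2}a_*\jb x^{-4}+1/k,\qquad|x|\le k/\Th .
\end{equation}
We shall propagate the following bounds, with constants $C_*$ and $\ep_0$ to be chosen. The first two are written in the original variables.
\begin{itemize}
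\item[\textbf{(B1)}] $D(t)+\int_{t^-}^tQ\,ds\le C_*\ell(t)^{-7/2}$.
\item[\textbf{(B2)}] The $L_3$-norm of $\nabla\psi(t)$ on $\{|x|<\ell(t)^{5/6}\}$ is at most $\ep_0$.
\item[\textbf{(B3)}] In each stage, $|\psi|\le e^{N^{2/3}}a_*g(t)\jb x^{-4}+e^N/k$ for $|x|\le k/\Th$.
\end{itemize}
Constants $C_N$ may depend on $N$ and the data, but not on $j,J,a,C_*$. One checks from \eqref{dataJ} that $D(0)\le C_NL_J^{-7/2}$. Hence $(A_J)$ holds, and (B1)--(B3) hold strictly at $t=0$ if $N$ and $C_*$ are large.

\begin{prop}\label{apriori}
In the original variables the following holds for $t\le1$.
\begin{enumerate}
\item $\|\psi\|_{H^1}\le C_N$, $\int_0^tD\,ds\le C_N\ell^{1/2}$ and $|x|^2|\psi(t)-\psi(0)|^2\le C_N\ell^{9/8}$.
\item $\|\vth\|_{H^1}+|x|^{1/2}\vth\le C_N(1+D^{1/2})$.
\item As long as (B1) holds and $|\psi|\le1$, the function $\theta$ is bounded, and $\vth$ is bounded for $t\ge t_1$, for each $t_1>0$. The bounds do not depend on $J$ and $a$.
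\end{enumerate}
\end{prop}
The proof can be found in the Appendix. Given $\ep\in(0,1)$, assertion (1) and (B3) imply
\begin{equation}\label{small}
|\psi|\le\ep\quad\text{in }\Om
\end{equation}
during the stages $j\ge j_1$, if $N$, $j_0$ and $j_1$ are chosen large in this order. By (3), the solution cannot cease to exist in these stages while (B1)--(B3) hold.

\section{Passage to the Next Scale}

In this section $N$ and $C_*$ are fixed and we work in the variables of stage $j$. We consider a sequence of solutions with data \eqref{dataJ} and indices $J\ge j\to\infty$. We assume that $(A_j)$ holds with $X_j\in[\La^{-1},\La]$, and that (B1)--(B3) hold from time zero up to a time $T_k\in[t_0,T_1]$. Passing to a subsequence, we may suppose that $t_0$ is fixed, that $T_k\to T_*$, and that $J-j$ is constant or tends to infinity. The symbols $O$ and $o$ refer to $k\to\infty$ and may involve $N$ and $C_*$. Inequalities are meant for all large $k$.

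With $U(t)=\int_0^t\vth\,ds$ and $V=\vth-k^{-4}\Phi'(\psi)/\psi=\vth+O(k^{-4})$, the system reads
\begin{equation}\label{resc}
\begin{split}
&\pa_t\psi=\De\mu,\qquad\mu=-\De\psi-V\psi,\\
&\De U=\rho-\rho(0)-\theta+\theta(0),\qquad\theta\vth=k^{-4}.
\end{split}
\end{equation}
The first proposition describes the cooling produced by the packets. The second one controls $\vth$ near the center. Both are proved in the Appendix.

\begin{prop}\label{outer}
Along a subsequence there are radii $k^{1/2}\le r_k=o(k)$, functions $m(t)\ge0$ which tend to zero in $L_4(t_0/8,T_k)$, and a function $P$ on $[t_0/8,T_1]$ with $0\le p=P'\le2$, such that the following holds.
\begin{enumerate}
\item $P$ satisfies (P1), and also (P2) if $T_*=T_1$.
\item $U=P+o(1)$ for $|x|=r_k$, uniformly in $t\in[t_0,T_k]$.
\item For $t\in[t_0/8,T_k]$ we have $\vth\le p+m$ if $|x|=r_k$, and $\vth\le2+m$ if $|x|\ge r_k$.
\item $|\psi|\le1/k$ for $r_k/2\le|x|\le k$ and $t\in[t_0,T_k]$.
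\end{enumerate}
\end{prop}

Let $K$ denote the ball $\{|x|<r_k\}$.

\begin{prop}\label{inner}
Let $\ep_0$ be a small absolute constant, $N$ large and $C_*\ge C_N$. Then (B1) and (B2) are strict at $T_k$. Moreover, with a new function $m\to0$ in $L_4$,
$$\vth\le p+m+w\quad\text{in }(t_0,T_k)\times K,$$
where $0\le w(t)\in H^1_0(K)$ is radial and $\|\nabla w\|_{L_4(t_0,T_k;L_2)}\les B^2$.
\end{prop}

These are only upper bounds for $\vth$. A two-sided bound is available for $U$.

\begin{prop}\label{comp}
Let $\tilde\rho=O(\jb x^{-4})$ be smooth in $x$ and Lipschitz in $t$. Suppose that $\tilde\rho=0$ for $t\le t_0$ and $G\pa_t\tilde\rho\le p$ for $t\ge t_0$. If $|\rho-\tilde\rho|\le\eta\jb x^{-4}+O(k^{-2})$ in $[t_0,T_k]\times K$, with a fixed $\eta\ge B^5$, then
$$|U-P+G\tilde\rho|\le C\eta\jb x^{-1}+o(1)\quad\text{in }[t_0,T_k]\times K .$$
\end{prop}
\begin{proof}
In $K$ we have $\rho(0)+\theta(0)\le\eta\jb x^{-4}+O(k^{-2})$. Let $h=2\eta\jb x^{-4}+Mk^{-2}1_K$ with a large fixed $M$. Since $r_k=o(k)$, we have $Gh\le C\eta\jb x^{-1}+o(1)$. By \eqref{resc} and $\theta>0$, the function $U+G\tilde\rho+Gh$ is superharmonic in $K$. With Proposition \ref{outer}(2) this gives the lower bound.

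For the upper bound fix $\delta>0$ and put
$$U^+=P(\max\{t,t_0\})-G\tilde\rho+Gh+\delta(2+t-|x|^2/k^2),\qquad0\le t\le T_k .$$
Since $U$ increases in $t$, we have $U<U^+$ for $t=0$ and on $\pa K$. Suppose there is a first point of contact. There $\vth=\pa_tU\ge\delta$, because $U^+-\delta t$ is nondecreasing in $t$. Also $\De U\le\De U^+$, so that
$$\theta\ge\rho-\tilde\rho-\rho(0)+h+6\delta k^{-2}\ge6\delta k^{-2}.$$
For $t\le t_0$ the last step uses only $\rho\ge0$. This contradicts $\theta\vth=k^{-4}$ for large $k$.
\end{proof}

We now compare $\psi$ with the linear problem. Let $v=\vth-p$ in $K$ and $v=0$ outside. By (B3), Proposition \ref{comp} applies with $\tilde\rho=0$ and $\eta\les B^2$. This bounds $\int v\,dt$, while Proposition \ref{inner} bounds $v_+$. We have $|v|=2v_+-v$ and $w\le C|x|^{-1/2}|\nabla w|_2$. On the unit cube $I_y$ centered at $y$ it follows that
\begin{equation}\label{v1}
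\|v\|_{L_1((t_0,T_k)\times I_y)}\les B^2\jb y^{-1/2}+o(1).
\end{equation}
Since $-2\le v\le m+w$, the norm of $v$ in $L_4(L_6(I_y))$ is $\les1$. Interpolation with the weight $1/25$ gives
\begin{equation}\label{v2}
\|v\|_{L_3(t_0,T_k;L_5(I_y))}\les B^\beta\jb y^{-1/50}+o(1),\qquad\beta:=2/25 .
\end{equation}

Let $\zeta=\chi_0(x/r_k)$. By $(A_j)$ we may write $\zeta\psi(t_0)=u_0+z_0$ with $u_0$ as in \eqref{u0}, $a/a_*$ comparable to $X_j$, and $|z_0|\le2/k$. Let $u$ and $\tilde u$ be as in Section 3. Call a term \emph{negligible} if it is $o(\jb x^{-4}+1/k)$. Then, up to negligible terms,
\begin{equation}\label{duh}
\zeta\psi(t)=u(t)+S(t,t_0)z_0-\int_{t_0}^t\De S(t,s)(v\zeta\psi)(s)\,ds .
\end{equation}
Indeed, the commutators with $\zeta$ have the form
\begin{equation}\label{comm}
\pa^\alpha(c_\alpha\psi),\ |\alpha|\le3,\qquad\text{and}\qquad\pa^\alpha(c'_\alpha V\psi),\ |\alpha|\le1,
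\end{equation}
with coefficients $O(1/r_k)$, supported where $|\psi|\le1/k$.

To estimate the integral in \eqref{duh} we use two consequences of \eqref{ker} and \eqref{nu}:
\begin{equation}\label{loc}
|\De S(t,s)f|(x)\les\sum_{y\in\mathbb Z^3}\jb{x-y}^{-8}\cdot
\begin{cases}\tau^{-13/20}\|f\|_{L_5(I_y)},&\tau\le1,\\ e^{\nu^2/4}\|f\|_{L_1(I_y)},&\tau\ge1.\end{cases}
\end{equation}
Note that $\tau^{-13/20}\in L_{3/2}(0,1)$. Any part of $\psi$ of size $O(1/k)$ makes a negligible contribution, because the right side of \eqref{v2} is $o(1)$ for $|y|\ge k^{1/8}$, and $1/k=o(\jb y^{-4})$ otherwise. So (B3), \eqref{nu} and \eqref{v2} give
\begin{equation}\label{first}
|\zeta\psi-u-S(t,t_0)z_0|\les B^\beta a_*g(t)\jb x^{-4}+o(1/k).
\end{equation}
We have $|S(t,t_0)z_0|\le N^Ce^{N/4}/k$. Together with \eqref{u} and Proposition \ref{outer}(4), this shows that (B3) is strict at $T_k$ for large $N$.

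Suppose now that $T_k=T_1$. We evaluate the integral in \eqref{duh} at $t=T_1$, up to negligible terms and errors $\les B^{3+\beta}\jb x^{-4}$.

First consider $s\in[T_1-1,T_1]$. For $t\ge T_1/2$ we have $\nu\le2$. By \eqref{u} and \eqref{v1}, both $u(t)$ and the part $s\le t-1$ of the integral are then $\les B^3\jb x^{-4}+o(1/k)$. Hence, by \eqref{v2}, a bound $|\zeta\psi|\les B^\alpha\jb x^{-4}+O(1/k)$ on $[t-1,t]$ implies the same bound at time $t$ with $\min\{3,\alpha+\beta\}$ in place of $\alpha$. Starting from $\alpha=1$, we reach $\alpha=3$ on $[T_1-1,T_1]$ after $25$ steps. By \eqref{v2} once more, this last interval contributes an admissible error.

For $s\le T_1-1$ we use the consequence
\begin{equation}\label{close}
|\psi-\tilde u|\les B^{1+\beta}\jb x^{-4}+O(1/k)\quad\text{in }K
\end{equation}
of \eqref{u} and \eqref{first}. By \eqref{v1} it allows us to replace $\psi$ by $\tilde u$. Next put $\tilde\rho=\tilde u^2/2$. Since $|G\pa_t\tilde\rho|\les B^2$, condition (P2) gives $G\pa_t\tilde\rho\le p$. By \eqref{close}, Proposition \ref{comp} yields $|U-P+G\tilde\rho|\les B^{2+\beta}$ in $K$. The time derivative of this function is $v+G\pa_t\tilde\rho$, and
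$$\big|\pa_s\big(\De S(T_1,s;x-y)\,\tilde u(s,y)\big)\big|\les B\jb{x-y}^{-8}\jb y^{-4}.$$
An integration by parts in $s$ therefore allows us to replace $v$ by $-G\pa_t\tilde\rho$. Removing $\zeta$ costs a negligible term. As $|S(T_1,t_0)z_0|\le C/k$, Theorem \ref{lin} and Proposition \ref{outer}(4) give
$$|\psi(T_1)-a'\ph_{b'}(x/\Th)|\le\Th^{-1/2}a_*\jb{x/\Th}^{-4}+C/k,\qquad|x|\le k .$$
In the next stage $x$ is replaced by $x/\Th$ and $k$ by $\Th^{-1/2}k$. So this estimate contains $(A_{j-1})$, and
$$N^{-C}X_j^3-2\Th^{-1/2}\le X_{j-1}\le N^CX_j^3+2\Th^{-1/2}.$$

We have shown that every sequence as above has a subsequence along which (B1)--(B3) are strict at $T_k$, and along which the last two estimates hold if $T_k=T_1$. Take for $T_k$ the first time at which one of the bounds becomes an equality, or $T_1$ if there is none. An argument by contradiction then proves the following result.

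\begin{thm}\label{step}
For large $N$ there are $C_*$ and $j_1$ with the following property. Let $j_1\le j\le J$. Suppose that the solution exists and satisfies (B1)--(B3) up to the beginning of stage $j$, and that $(A_j)$ holds with $X_j\in[\La^{-1},\La]$. Then it exists and satisfies (B1)--(B3) up to the end of stage $j$, and $(A_{j-1})$ holds. Moreover $X_{j-1}<\La^{-1}$ if $X_j=\La^{-1}$, and $X_{j-1}>\La$ if $X_j=\La$.
\end{thm}

\section{Non-Uniqueness}

We can now prove the main result.

\begin{thm}\label{main}
Let $\Om\subset\R^3$ be a ball and $\la$ a quadratic polynomial with $\la''>0$ and minimum point $\psi_*$. Let $\Phi$ be smooth near $\psi_*$, and let $\ep>0$. Then there are $T>0$ and radial data such that
\begin{enumerate}
\item $\psi_0\in C^{1/2}(\bar\Om)\cap H^1_q(\Om)$ for all $q<3$,
\item $\theta_0\in C^\infty(\bar\Om)$ is positive except at the center, and $\log\theta_0\in L_1(\Om)$,
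\end{enumerate}
for which \eqref{PF} has a continuum of energy solutions on $[0,T]$. Each of them is smooth with $\theta>0$ on $(0,T]\times\bar\Om$ and satisfies $|\psi-\psi_*|\le\ep$. No two of them agree at any time $t\in(0,T]$.
\end{thm}
\begin{proof}
We assume (H), take the data of Section 4, and put $T=L_{j_1-1}^4$. Fix $X\in[\La^{-1},\La]$ and $J\ge j_1$. The number $X_J$ is linear in the parameter $a$ of \eqref{dataJ}. So there is a compact interval of parameters which $X_J$ maps onto $[\La^{-1},\La]$. Suppose we have such an interval for $X_j$, on which the hypotheses of Theorem \ref{step} hold. Then $X_{j-1}$ is continuous on it and takes values below $\La^{-1}$ and above $\La$. Hence it maps a compact subinterval onto $[\La^{-1},\La]$. By induction we find a solution $(\psi^J,\theta^J)$ on $[0,T]$ which satisfies (B1)--(B3), \eqref{small} and
\begin{equation}\label{target}
\psi^J(T,0)=a_*X .
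\end{equation}

Let $t_1>0$. By Proposition \ref{apriori}, the equation for $\theta^J$ is uniformly parabolic on $[t_1,T]$. By (B1) its source $\psi^J\pa_t\psi^J$ is bounded in $L_4(L_2)\cap L_2(L_6)\subset L_{14/5}$, and $14/5>5/2$. Thus $\theta^J$ is uniformly H\"older continuous for positive times. Maximal regularity and bootstrapping, as in \cite[Section 4]{PW}, bound all derivatives locally uniformly on $(0,T]\times\bar\Om$. A subsequence therefore converges there to a smooth solution $(\psi,\theta)$. It is bounded and satisfies \eqref{small} and \eqref{target}.

By Proposition \ref{apriori}, $\mu^J$ and $\vth^J$ are bounded in $L_2(0,T;H^1)$. Hence $\psi^J$ and $\theta^J-\rho^J$ are equicontinuous in $H^1(\Om)^*$. The data \eqref{dataJ} converge to $(\psi_0,\theta_0)$ in $H^1\times L_\infty$, and their entropies converge as well. So the limit has the initial value $(\psi_0,\theta_0)$, and $E(t)\le E(0)$. The functionals $|\nabla\psi|_2^2$ and $-\int\log\theta$ are weakly lower semicontinuous. It follows that $E(t)\to E(0)$ and $\psi(t)\to\psi_0$ in $H^1$ as $t\to0$. The entropy balance holds between any two positive times, so \eqref{ent} follows.

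We have found one energy solution for each $X\in[\La^{-1},\La]$. If two of them agreed at a positive time, they would agree at time $T$ by Theorem \ref{uniq}. This is excluded by \eqref{target}.
\end{proof}

\noindent\emph{Remark:} The zero of $\theta_0$ places these data outside the phase space of \cite{PW}, though inside the class treated in \cite{SSZ} for affine $\la$. Theorem \ref{main} makes no assertion about the long-time regularity of solutions with smooth positive data.

\section{Appendix}

\noindent\emph{Proof of Proposition \ref{apriori}}

(i) Conservation of energy and Jensen's inequality give $\int\log\theta\le C_N+C_N\log(1+|\psi|_2^2)$. With conservation of mass and \eqref{ent}, this bounds $\|\psi\|_{H^1}$, $|\theta|_1$, $|\log\theta|_1$ and $I:=\int_0^tD\,ds$ by $C_N$. Thus $\vth\le C_N$ on half of $\Om$, and Poincar\'e's inequality bounds $\|\vth\|_{H^1}$. Radial functions satisfy
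\begin{equation}\label{rad}
|x|f^2\le C\|f\|_{H^1}^2,\qquad|x|^2f^2\le C|f|_2\|f\|_{H^1}.
\end{equation}
This proves (2).

(ii) Choose $j\le J$ with $L:=L_j\le\ell\le\Th L$, and put $h=\psi(t)-\psi(0)$. Then $\|h\|_*\le(tI)^{1/2}$, hence $|h|_2\le C_NLI^{1/4}$. Let $\pi=\sum_{j_0\le i\le j}\pi_i$. The functions $\pi$ and $\psi(0)-\pi$ have disjoint supports, and
$$|\nabla(\psi(0)-\pi)|_2^2\le C_NL^{1/2},\qquad|\nabla\De\pi|_2^2\le C_NL^{-7/2}.$$
By convexity $\frac12|\nabla\psi(t)|_2^2\ge\frac12|\nabla\pi|_2^2-\int h\De\pi$. So the gradient term in $E$ decreases by at most $C_N(L^{1/2}+L^{1/4}I^{1/2})$. The term with $\Phi$ changes by at most $C_NL$.

For the last term let $\tilde\theta=\theta_0+L\ge\theta(0)$. By concavity of the logarithm and the heat equation,
$$\int\log\frac{\theta(t)}{\theta(0)}\le\int\log\frac{\tilde\theta}{\theta_0}+\int\frac{\rho(t)-\rho(0)}{\tilde\theta}+|\nabla\tilde\theta^{-1}|_2(tI)^{1/2}.$$
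The first integral on the right is at most $C_NL^{3/4}$. Moreover $|\tilde\theta^{-1}|_\infty\le1/L$, $|\tilde\theta^{-1}|_2\le C_NL^{-5/8}$, $|\nabla\tilde\theta^{-1}|_2\le C_NL^{-7/8}$, and $\rho(t)-\rho(0)=h^2/2+h\psi(0)$. Altogether
$$I=E(0)-E(t)\le C_N\big(L^{1/2}+L^{1/4}I^{1/2}+L^{3/8}I^{1/4}\big).$$
Hence $I\le C_NL^{1/2}$, and (1) follows from \eqref{rad}.

(iii) At a spatial maximum of $e=\theta-\rho$ with $e\ge1$ we have $\De\theta\le\De\rho$. This is true on $\pa\Om$ too, because $\pa_\nu e=0$. At such a point
$$\pa_te=\frac{\De\theta}{\theta^2}-\frac{2|\nabla\theta|^2}{\theta^3}\le(\De\rho)_+\le C_N+|\mu|+|\nabla\psi|^2\le C_N(1+D+|\pa_t\psi|_2).$$
Here we used $-\vth\psi^2\le0$, $\De\mu=\pa_t\psi$ and $\|\mu\|_{H^1}+\|\psi\|_{H^2_6}\le C_N(1+D^{1/2})$. By (B1), the integral of $|\pa_t\psi|_2$ over $[t^-,t]$ is at most $CC_*^{1/2}\ell^{5/4}$. Summing over dyadic intervals, we obtain the bound for $\theta$.

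By (B1), there is a time in $[t_1/2,t_1]$ at which $Q$ is bounded. Then so are $|\De\vth|_2=|\pa_t\rho+\theta\,\pa_t\vth/\vth|_2$ and $|\vth|_\infty$. From this time on we use a Moser iteration, in the spirit of \cite{SSZ}. Testing the heat equation with $q\vth^{q+1}$, $q\ge2$, gives
$$\frac d{dt}|\vth|_q^q+|\nabla\vth^{q/2+1}|_2^2\le q|\pa_t\rho|_6|\vth^{q/2}|_{3/2}|\vth^{q/2+1}|_6 .$$
We have $|f|_6\le C(|\nabla f|_2+|f|_1)$ and $|\vth^{q/2+1}|_1\le|\vth|_3|\vth^{q/2}|_{3/2}$. Therefore
$$\frac d{dt}|\vth|_q^q\le Cq^2\big(|\pa_t\rho|_6^2+|\vth|_3^2\big)|\vth|_{3q/4}^q .$$
By (B1) and (2), the bracket is integrable and $|\vth|_6$ is bounded. Iteration along $q=6(4/3)^i$ completes the proof of (3).\qed

\medskip
\noindent\emph{Proof of Proposition \ref{outer}}

We use the slow variable $y=x/k$. An annulus is a set $\{r\le|y|\le1/r\}$ with fixed $r>0$. By (B1) and Proposition \ref{apriori}, the norm of $\nabla_y\vth$ in $L_2(dy)$ is $O(t^{-7/16})$ and
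\begin{equation}\label{decay}
\vth=O(t^{-7/16}|y|^{-1/2}).
\end{equation}
If $t_0=0$, the factor $t^{-7/16}$ may be omitted. Extend $\vth$ by zero for $t>T_k$. Along a subsequence, $U\to\bar U$ uniformly and $\vth\to\bar\vth=\pa_t\bar U$ weakly on annuli.

The packet $\pi_{j+i}$, $i\le J-j$, lies in the shell $\{1<\Th^{i/2}|y|<2\}$. We set $\ka=\Th^i$ on this shell, and $\ka=0$ off the shells. Let
$$\si_i(y)=N\Th^{-i}\gamma(\Th^{i/2}|y|)^2,\qquad q=e^{\ka^2\bar U-\ka^4t},\qquad\si=q^2\sum_i\si_i,\qquad W=2\ka^2\si,$$
where the sum extends over the shells present in the limit. Then
\begin{equation}\label{sig}
G\si_i\le G\si_i(0)=N\Th^{-2i},\qquad\pa_t\si=W(\bar\vth-\ka^2).
\end{equation}

(i) \emph{The packets.} We claim that, uniformly on annuli,
\begin{equation}\label{wkb}
k\psi(t)=q\,k\psi(0)+o(1),\qquad k(\De\psi+\ka^2\psi)=o(1),\qquad k\nabla\psi=O(1).
\end{equation}
The first relation holds on $[0,T_k]$, the others on $[t_1,T_k]$ for each $t_1>0$.

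On annuli $|\psi|\le1$ by Proposition \ref{apriori}. Multiply the first equation in \eqref{resc} by a cutoff function in $y$. The commutators have the form \eqref{comm} with coefficients $O(1/k)$. By variation of parameters for $\pa_t+\De^2$, the supremum $M(t)$ of the localized function satisfies
$$M(t)\le O(1/k)+O(1)\int_0^t(t-s)^{-1/2}s^{-7/16}M(s)\,ds .$$
Hence $k\psi=O(1)$, and the same formula shows that $k\psi$ is equicontinuous in $(t,x)$. For $t\ge t_1$ the radial function $\vth$ is bounded in $C^{1/2}$. Interior estimates then bound $k\psi$ in $C^{9/4}$ with respect to $x$.

Take points $x_k$ with $x_k/k\to y\ne0$. Every limit of $k\psi(t,x_k+\cdot)$ is a bounded solution of $\pa_t\Psi+\De^2\Psi+\bar\vth(t,y)\De\Psi=0$. Its initial value is a plane wave of wave number $\ka(y)$. By Fourier transformation $\Psi=q(t,y)\Psi(0)$, and \eqref{wkb} follows.

In particular $k^2\rho\to\si$ weakly. Since $\theta>0$ and $k^2\theta(0)\to0$, equation \eqref{resc} gives
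\begin{equation}\label{ineq1}
\De_y\bar U\le\si-\si(0),\qquad t\le T_* .
\end{equation}

(ii) \emph{The limit equation.} The heat equation can be written as
\begin{equation}\label{f}
\vth(\De\vth-\pa_t\rho)=f:=k^{-4}\pa_t\vth/\vth .
\end{equation}
In the present variables $Q=|\nabla\pa_t\psi|_2^2+k^4|f|_2^2$. So (B1) gives
\begin{equation}\label{DQ}
D=O(k),\qquad\|\pa_t\psi\|_{L_4(L_2)}=O(k^{1/2}),\qquad\|f\|_{L_2(L_2)}=O(k^{-3/2})
\end{equation}
on $[t_1,T_k]$, and on $[0,T_k]$ if $t_0=0$.

Fix $\delta>0$. Let $H(s)=\min\{s/\delta,1\}$ and $h=\int_0^\vth H(s)\,ds$, so that $\vth-\delta\le h\le\vth H(\vth)\le\vth$. Let $\phi(y)\ge0$ be a radial function in $H^1_0$ of an annulus, and put $Z=H(\vth)\phi$. We multiply \eqref{f} by $Z/\vth$ and use
$$-\int Z\pa_t\rho\,dx=\int(\psi\nabla\mu-\mu\nabla\psi)\cdot\nabla Z\,dx-\int Z\mu\De\psi\,dx .$$
By \eqref{wkb} and \eqref{DQ}, the first integral on the right is $O(1)\|\phi\|_{H^1(dy)}$. The same holds for $\int fZ/\vth\,dx$ in $L_2(t_1,T_k)$. Furthermore
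$$-k^2\mu\De\psi=2W(\ka^2-\vth)\cos^2(\ka k|y|)+o(1).$$
The factor $2\cos^2$ may be replaced by $1$ after an integration by parts in $|y|$. Since $H'\ge0$ and $H(\vth)(\ka^2-\vth)\le\ka^2-h$, division by $k$ yields
\begin{equation}\label{sub}
\int\nabla_yh\cdot\nabla_y\phi\,dy\le\int W(\ka^2-h)\phi\,dy+\ep_k(t)\|\phi\|_{H^1(dy)},
\end{equation}
where $\ep_k$ does not depend on $\phi$ and tends to zero in $L_2(t_1,T_k)$. Letting $k\to\infty$ and then $\delta\to0$, we get $\De_y\bar\vth\ge\pa_t\si$. Together with \eqref{ineq1} this proves
\begin{equation}\label{limit}
-\De_y\bar U=(1-q^2)\sum_i\si_i,\qquad-\De_y\bar\vth=W(\ka^2-\bar\vth),\qquad y\ne0,\ t<T_* .
\end{equation}
On the annulus with inner radius $r$ now take $\phi=\big(h-\bar\vth-M\sqrt r(1+1/|y|)\big)_+$. By \eqref{decay} this is admissible for a large $M$ independent of $r$. From \eqref{sub}, \eqref{limit} and $W\ge0$ we get $\phi\to0$ in $L_2(t_1,T_k;H^1)$. Since $\delta$ and $r$ are arbitrary, \eqref{decay} shows that on annuli
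\begin{equation}\label{upper}
(\vth-\bar\vth)_+\to0\quad\text{in }L_4(t_0/8,T_k;L_\infty).
\end{equation}

(iii) \emph{Bounds for the limit.} By \eqref{decay}, the maximum principle applies to \eqref{limit} in $\R^3\setminus\{0\}$, with small multiples of $1+1/|y|$ as barriers. Let $c>0$. Where $\ka^2\le c$, the right sides in \eqref{limit} are nonpositive if $\bar U\ge ct$ and $\bar\vth\ge c$, respectively. Hence
$$\bar U\le ct+\sum_{\Th^{2i}>c}G\si_i,\qquad\bar\vth\le c+G\big(W\ka^21_{\{\ka^2>c\}}\big).$$
With $c=1$ and $c=\Th^{-2}$, the first inequality and \eqref{sig} give
$$\bar U\le\min\{t+2N\Th^{-2},\,N+1+\Th^{-2}t\}.$$
On the shells $i\ge1$ we therefore have $q^2\le e^{-\ka^4/8}$ for $t\ge1/8$. These shells are absent if $t_0=0$. On the shell $i=0$ we have $q^2\le Ce^{-2N}$ for $t\ge2N$. The second inequality now gives $\bar\vth\le1+e^{-N}$ for $t\ge t_0/8$, and $\bar\vth\le2\Th^{-2}$ for $t\ge2N$.

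For $t\ge t_0/8$ the right sides in \eqref{limit} are bounded near $y=0$. So $\bar U$ and $\bar\vth$ are continuous there, uniformly in $t$. We put $P(t)=\bar U(t,0)$. Then $p(t)=\bar\vth(t,0)$, and $p=0$ for $t>T_*$.

Suppose $T_*\ge N$. In the ball $|y|<\Th^{1/2}$ compare $\bar U(N)$ with
$$U^-=(1-N^{-1}\log N)\,G\si_0-1,$$
which is negative on the boundary. Where $\bar U(N)<U^-$ we have $q^2\le N^{-2}$ on all shells in this ball, hence $-\De\bar U\ge-\De U^-$. Thus $\bar U(N)\ge U^-$ and $P(N)\ge N-\log N-1$. This completes the proof of (P1), and gives the first part of (P2).

Let $2\le t\le3N\le T_*$. By \eqref{limit}, the radial function $\min\{\bar\vth,\Th^{-2}\}$ is superharmonic for $|y|<\Th$, so it is maximal at the origin. If $p<\Th^{-2}/2$, then $\bar\vth<\Th^{-2}/2$ in this ball. As $q^2\ge1/2$ on the shell $i=-1$, it follows that $-\De\bar\vth\ge\frac12\Th^{-4}\si_{-1}$ in the ball. Its Green function then gives $p\ge N\Th^{-2}/4$, a contradiction. So (P2) holds.

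(iv) Finally let $r_k=\delta_kk$, where $\delta_k\to0$ so slowly that $U\to\bar U$, \eqref{upper} and the first relation in \eqref{wkb} hold on $\{\delta_k/2\le|y|\le1/\delta_k\}$. This gives (2) and (3), if we use \eqref{decay} for $|y|\ge1/\delta_k$. For $r_k/2\le|x|\le k$ and $t\ge t_0$ we have $q\le1$ and $k|\psi(0)|\le C(N/\Th)^{1/2}$. This gives (4).\qed

\medskip
\noindent\emph{Proof of Proposition \ref{inner}}

We work on $[t_0/8,T_k]$, where \eqref{DQ} holds. By (B3) for this stage and the preceding one,
\begin{equation}\label{size}
|\psi|\les B\jb x^{-4}+O(1/k)\quad\text{in }K .
\end{equation}
The letter $m$ stands for various functions of $t$ which tend to zero in $L_4$.

(i) Consider a set $\{c_1k^{1/3}\le|x|\le c_2k^{1/3}\}$ with fixed $c_1,c_2>0$. There $|\psi|=O(1/k)$, $|\psi|_2=O(k^{-1/2})$ and, by \eqref{decay}, $V=O(k^{1/3})$. Thus $\mu$ is $O(k^{-1/6})$ in $H^{-2}$, while $|\nabla\mu|_2=O(k^{1/2})$. Interpolation and interior elliptic regularity give $|\mu|_2+\|\psi\|_{H^2}=O(k^{5/18})$ on every such set. By the Gagliardo-Nirenberg inequality, $\nabla\psi\to0$ there in $L_2\cap L_4$, hence in $L_3$.

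Let $\chi$ and $\tilde\chi$ be radial cutoff functions of $x/k^{1/3}$, with $\chi=1$ for $|x|\le2\Th k^{1/3}$ and $\tilde\chi=1$ on the support of $\chi$. Since $5/18<1/3$, the function $\phi=\chi\psi$ satisfies
\begin{equation}\label{phi}
\pa_t\phi+\De^2\phi=-\De(\vth\phi)+o(1)\quad\text{in }L_\infty(H^{-1}(\R^3)).
\end{equation}
Put $\eta(t)=|\tilde\chi\psi|_\infty+\|\tilde\chi\psi\|_{H^1_3}$ and $Y(t)=\|\pa_t\phi\|_{H^{-1}}$. The ball in (B2) has a radius between $k^{1/3}/2$ and $\Th k^{1/3}$. So (B2), \eqref{size} and the estimate just proved give $\eta\le C\ep_0$. For $h\in H^1(\R^3)$ we have $\|\tilde\chi\psi h\|_{H^1}\le C\eta|\nabla h|_2$.

(ii) Write $\pa_t\rho=\psi\pa_t\phi+(1-\chi)\psi\pa_t\psi$, and let $d=1_K|(1-\chi)\psi\pa_t\psi|$. Then $|Gd|_\infty=O(r_k^{1/2}/k)|\pa_t\psi|_2$, which tends to zero in $L_4$ by \eqref{DQ}. Likewise $\|f\|_{L_1(K)}^{1/2}\to0$ in $L_4$, because $r_k=o(k)$. With $m$ from Proposition \ref{outer}, define
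$$w=(\vth-p-m-Gd)_+\in H^1_0(K).$$
Multiply \eqref{f} by $w/\vth\le1$. The term with $d$ has a good sign, and we obtain $|\nabla w|_2^2\le-\int w\psi\pa_t\phi+\|f\|_{L_1(K)}$. Hence
\begin{equation}\label{w}
|\nabla w|_2\le C\eta Y+m,\qquad\vth\le p+m+w\ \text{ in }K .
\end{equation}
Next multiply \eqref{f} by $\phi^2$. This gives
$$|\nabla(\vth\phi)|_2^2=|\vth\nabla\phi|_2^2-\int\vth\phi\,\psi^2\pa_t\phi-\int\phi^2f .$$
With \eqref{w} we conclude that
\begin{equation}\label{thphi}
\|\vth\phi\|_{H^1}\le(C+m)\|\phi\|_{H^1}+C\eta^2Y+m .
\end{equation}

(iii) In a Hilbert space, a positive definite self-adjoint operator has maximal $L_q$-regularity on $\R_+$ for all $q\in(1,\infty)$, see \cite{dS}. We apply this with $q=4$ to $\De^2+1$ in $H^{-1}(\R^3)$. If $t_0=1$, we first multiply $\phi$ by a function of $t$ which vanishes at $1/8$ and equals $1$ for $t\ge1/4$. If $t_0=0$, we use $\|\phi(0)\|_{H^3}\les B^3$ instead. Let $Z$ be the norm of the resulting function in
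$$H^1_4(H^{-1})\cap L_4(H^3)\hookrightarrow L_\infty(H^{3/2}).$$
From \eqref{phi}, \eqref{thphi} and interpolation of $H^1$ between $L_2$ and $H^3$ we get
$$Z\le\big(\tfrac12+C\ep_0^2+o(1)\big)Z+C\|\phi\|_{L_4(L_2)}+B .$$
Fix $\ep_0$ with $C\ep_0^2\le1/4$. Then $Z\les B$ by \eqref{size}. On $[t_0/4,T_k]$ this yields $\eta\les B$, so (B2) is strict. It also yields $\|\nabla w\|_{L_4(L_2)}\les B^2$ on this interval, by \eqref{w}.

(iv) Extend $w$ by zero. By \eqref{w} and Proposition \ref{outer}(3), we have $\vth\le2+m+w$ in the whole domain. Since $|\pa_t\psi|_2^2\le(DQ)^{1/2}$ and $|\pa_t\psi|_{12/5}^2\le CD^{3/8}Q^{5/8}$, the rescaled identity \eqref{second} gives
$$D'+Q\le C\big(1+m^2+|w|_6^{8/3}\big)D\quad\text{on }[t_0/4,T_k].$$
The integral of the bracket is at most $CT_1$. By Proposition \ref{apriori} we have $\int_0^{T_k}D\,dt\le C_Nk$. So $D\le C_Nk$ at some time in $[1/4,1/3]$ if $t_0=1$, and this holds at time $0$ if $t_0=0$. From that time on, Gronwall's lemma gives $D+\int Q\le C_Nk$. The constant does not depend on $C_*$. Hence (B1) is strict at $T_k$ if $C_*$ is large enough.\qed

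\begin{thebibliography}{99}
\bibitem{ABC} D. Albritton, E. Bru\'e and M. Colombo, Non-uniqueness of Leray solutions of the forced Navier-Stokes equations. \emph{Ann. of Math.} 196 (2022), 415--455.
\bibitem{AP} H. W. Alt and I. Pawlow, A mathematical model of dynamics of non-isothermal phase separation. \emph{Physica D} 59 (1992), 389--416.
\bibitem{BF} A. Brunk and M. Fritz, Generalised dissipative solutions for a non-isothermal phase-field system: existence, weak-strong uniqueness, and long-time behaviour. arXiv:2608.26297.
\bibitem{CP} M. P. Coiculescu and S. Palasek, Non-uniqueness of smooth solutions of the Navier-Stokes equations from critical data. arXiv:2503.14699.
\bibitem{DK} A. Damlamian and N. Kenmochi, Evolution equations generated by subdifferentials in the dual space of $H^1(\Om)$. \emph{Discrete Contin. Dyn. Syst.} 5 (1999), 269--278.
\bibitem{dS} L. de Simon, Un'applicazione della teoria degli integrali singolari allo studio delle equazioni differenziali lineari astratte del primo ordine. \emph{Rend. Sem. Mat. Univ. Padova} 34 (1964), 205--223.
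\bibitem{Du} G. Duvaut, R\'esolution d'un probl\`eme de Stefan. \emph{C. R. Acad. Sci. Paris S\'er. A} 276 (1973), 1461--1463.
\bibitem{GM} G. Gilardi and A. Marson, On a conserved Penrose-Fife type system. \emph{Appl. Math.} 50 (2005), 465--499.
\bibitem{JS} H. Jia and V. \v Sver\'ak, Are the incompressible 3d Navier-Stokes equations locally ill-posed in the natural energy space? \emph{J. Funct. Anal.} 268 (2015), 3734--3766.
\bibitem{PF} O. Penrose and P. C. Fife, Thermodynamically consistent models of phase-field type for the kinetics of phase transitions. \emph{Physica D} 43 (1990), 44--62.
\bibitem{PW} J. Pr\"uss and M. Wilke, On conserved Penrose-Fife type models. arXiv:1002.0928.
\bibitem{SSZ} G. Schimperna, A. Segatti and S. Zelik, Asymptotic uniform boundedness of energy solutions to the Penrose-Fife model. \emph{J. Evol. Equ.} 12 (2012), 863--890.
\end{thebibliography}
\end{document}
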